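\documentclass[reqno]{amsart}
\usepackage{fullpage,amssymb,hyperref}
\numberwithin{equation}{section}

\newtheorem{TheoIntro}{Theorem}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lem}[Theorem]{Lemma}
\newtheorem{Prop}[Theorem]{Proposition}
\newtheorem{Cor}[Theorem]{Corollary}
\newtheorem{Def}[Theorem]{Definition}
\newtheorem*{Def*}{Definition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bGL}{\mathbf{GL}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\wc}{\preccurlyeq}
\newcommand{\Sign}{\mathrm{Sign}^{\mathrm{ext}}}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\row}{row}
\DeclareMathOperator{\col}{col}
\DeclareMathOperator{\diag}{diag}

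\title{A quantized law of inertia for arbitrary self-adjoint Hecke symmetries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
De Commer and Moore proved a law of inertia for the reflection equation algebra of the standard $R$-matrix of $GL(N,\C)$. We extend it to every self-adjoint Hecke symmetry $R$ with parameter $0<q<1$. This includes the $R$-matrices of the supergroups $GL(m|n)$, and symmetries whose dimension exceeds their rank. If $R$ is skew-invertible of birank $(m|n)$, a factor representation is determined up to congruence by a \emph{pair} of extended signatures, of sizes $m$ and $n$. In birank $(m|0)$ we also prove a sharp quantitative form of the law: a Littlewood--Richardson rule decides which spectra are reached by a quantum matrix with prescribed singular values.
\end{abstract}

\maketitle

\section*{Introduction and statement of the main results}

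Two Hermitian matrices $z,z'$ of size $N$ satisfy $z'=x^*zx$ for an invertible $x$ precisely when they have the same numbers $N_+,N_-,N_0$ of positive, negative and zero eigenvalues. This is Sylvester's law of inertia. De Commer and Moore \cite{DCM24} quantized it using the standard $R$-matrix of $GL(N,\C)$. In their theorem $z$ becomes an operator solution of the reflection equation, and the complete invariant is an \emph{extended signature}, that is, an element of
\[
\Sign_N=\{([r],N_+,N_-,N_0)\in \R/\Z\times\Z_{\geq0}^3 \mid N_++N_-+N_0=N,\ [r]=0\textrm{ if }N_+N_-=0\}.
\]
Our aim is to remove the restriction to the standard $R$-matrix, and to make the law quantitative.

Fix $0<q<1$ and put $\omega=q^{-1}-q$. By a \emph{Hecke symmetry} we mean a self-adjoint operator $R$ on $V\otimes V$, with $V\neq0$ a finite-dimensional Hilbert space, such that
\[
R_{12}R_{23}R_{12}=R_{23}R_{12}R_{23},\qquad (R-q^{-1})(R+q)=0.
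\]
It is \emph{skew-invertible} if the partial transpose of $\Sigma R$ is invertible, where $\Sigma$ is the flip. Every Hecke symmetry has a \emph{birank} $(m|n)$, recalled in Theorem \ref{TheoBirank}. The basic example of birank $(m|n)$ is the braid operator of $GL(m|n)$. It acts on $\C^N\otimes\C^N$, where $N=m+n$, by
\begin{equation}\label{EqS}
S=S_{m|n}=\sum_i r_i\,e_{ii}\otimes e_{ii}+\sum_{i\neq j}(-1)^{p(i)p(j)}e_{ji}\otimes e_{ij}+\omega\sum_{i<j}e_{jj}\otimes e_{ii}.
\end{equation}
Here $p(i)=0$ and $r_i=q^{-1}$ for $i\leq m$, while $p(i)=1$ and $r_i=-q$ for $i>m$. The case treated in \cite{DCM24} is $S_{N|0}$. Further examples are the multiparameter twists of $S$, and the symmetries of birank $(2|0)$ attached to free orthogonal quantum groups, for which $\dim V$ can exceed $2$.

For a matrix $X$ with operator entries, $X_1$ and $X_2$ denote $X$ placed in the first and second leg. All representations are bounded and act on non-zero Hilbert spaces.

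\begin{Def*}
We write $\bH(R)$ for the category of representations of the reflection equation $*$-algebra of $R$. Its objects are the pairs $\pi=(H,Z)$ with $Z\in\End(V)\otimes B(H)$ self-adjoint and
\[
RZ_2RZ_2=Z_2RZ_2R.
\]
For a second Hecke symmetry $R'$ on $V'$, we write $\bGL(R,R')$ for the category of \emph{quantum matrices}. These are the pairs $\lambda=(G,X)$ with $X\colon V'\otimes G\to V\otimes G$ bounded and invertible, and
\begin{equation}\label{EqQM}
RX_1X_2=X_1X_2R',\qquad X_2R'X_2^*=X_1^*RX_1.
\end{equation}
Those with $X$ unitary form $\bU(R,R')$. We put $\pi*\lambda=(H\otimes G,X^*ZX)\in\bH(R')$.
\end{Def*}

Let $C^*(\pi)$ be the unital C$^*$-algebra generated by the entries of $Z$. We write $\rho\wc\pi$ if $\rho$ is weakly contained in $\pi$, that is, factors through $C^*(\pi)$. The same notation is used for quantum matrices.

Our first result replaces the characteristic polynomial by a combinatorial object. A \emph{spectral diagram} of birank $(m|n)$ is a union of skew Young diagrams, made up of $m$ infinite rows and $n$ infinite columns, whose boxes carry real values. A representation \emph{has diagram} $\Theta$ if the finite initial parts of $\Theta$ label the affine Hecke algebra modules in the spaces $V^{\otimes k}\otimes H$. See Definition \ref{DefSpec} for the details.

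\begin{TheoIntro}[Spectral theorem]\label{TheoA}
Let $R$ be skew-invertible of birank $(m|n)$. Every factor representation $\pi\in\bH(R)$ has a diagram, and for $R=S$ all spectral diagrams of birank $(m|n)$ occur. There is $u\in\bU(R,S)$ such that the weak equivalence class of $\pi*u$ and the diagram of $\pi$ determine each other, independently of $R$.
\end{TheoIntro}

The values in the infinite rows define an element of $\Sign_m$, and those in the infinite columns an element of $\Sign_n$. We denote this pair by $\varsigma(\pi)$.

\begin{Def*}
Representations $\pi\in\bH(R)$ and $\pi'\in\bH(R')$ are \emph{congruent over $R''$} if there are $\lambda\in\bGL(R,R'')$, $\lambda'\in\bGL(R',R'')$ and $\rho\in\bH(R'')$ with $\rho\wc\pi*\lambda$ and $\rho\wc\pi'*\lambda'$. They are \emph{congruent} if this holds for some Hecke symmetry $R''$.
\end{Def*}

\begin{TheoIntro}[Law of inertia]\label{TheoB}
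Let $R,R'$ be skew-invertible Hecke symmetries of birank $(m|n)$.
\begin{enumerate}
\item Factor representations $\pi\in\bH(R)$ and $\pi'\in\bH(R')$ are congruent if and only if $\varsigma(\pi)=\varsigma(\pi')$.
\item Suppose that $mn=0$ or that $R=S_{m|n}$. Then congruent factor representations in $\bH(R)$ are congruent over $R$ itself, and $\varsigma$ induces a bijection from their congruence classes onto
\[
\Sign_m\times\Sign_n.
\]
\end{enumerate}
\end{TheoIntro}

Theorem \ref{TheoGeneral} is a version for arbitrary representations of arbitrary Hecke symmetries. The orbit relation of \cite{DCM24} asks that $\pi'\wc\pi*\lambda$ and $\pi\wc\pi'*\lambda'$. For $S_{N|0}$ it coincides with congruence, by Theorem \ref{TheoC} below. For $S_{1|1}$ the law would be false with that relation. Moreover, if $mn\neq0$, some symmetries miss certain signatures. Both facts are shown in Section \ref{SecEx}. We leave open whether one can always take $R''=R$ in the case $R'=R\neq S$ with $mn\neq0$.

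For the quantitative form, let $n=0$. A spectral diagram is then determined by its \emph{weight}, the multiset of the first values of its rows. Put $w_k(a,\mu)=\{aq^{2(i-1-\mu_i)}\mid 1\leq i\leq k\}$ for a partition $\mu$ with at most $k$ parts. The weights are the multisets
\begin{equation}\label{EqWeight}
w_{m_+}(a,\mu)\cup w_{m_-}(-b,\nu)\cup\{0^{m_0}\},\qquad a,b>0,\quad m_++m_-+m_0=m.
\end{equation}
These are the multisets that appear in \cite[Theorem 2]{DCM24}.

\begin{TheoIntro}[Sharp form]\label{TheoC}
Let $R,R'$ be skew-invertible of birank $(m|0)$, and let $\pi\in\bH(R)$ be a factor representation of weight \eqref{EqWeight}. Let $\lambda=(G,X)\in\bGL(R,R')$ be such that $(G,X^*X)$ has a diagram, of weight $w_m(c,\kappa)$. The weights of the factor representations weakly contained in $\pi*\lambda$ are exactly the multisets
\[
w_{m_+}(ca,\tilde\mu)\cup w_{m_-}(-cb,\tilde\nu)\cup\{0^{m_0}\}
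\]
such that the Schur function $s_\kappa$ occurs in $s_{\tilde\mu/\mu}\,s_{\tilde\nu/\nu}\,s_\zeta$ for some partition $\zeta$ with at most $m_0$ parts.

If $R'=S$, there is $u\in\bU(S,S)$ such that $\pi*\lambda*u$ weakly contains \emph{every} factor representation having one of these weights.
\end{TheoIntro}

Letting $c$ and $\kappa$ vary gives back \cite[Theorem 3]{DCM24}.

For $S_{N|0}$ the irreducible representations have since been classified by Moore \cite{Mo25}. That work and \cite{DCM24} rest on quantum minors and highest weights, and a general $R$ has no basis in which to use these. We keep from \cite{DCM24} the framework and the idea of treating unitary and triangular quantum matrices separately. Our main tool is the Cherednik--Ram classification of calibrated affine Hecke modules \cite{Ram03}. Unitarity for the relevant involution was studied, for graded Hecke algebras, by Barbasch and Ciubotaru \cite{BC14}.

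The algebraic theory of reflection equation algebras of birank $(m|n)$ is due to Gurevich, Pyatov and Saponov \cite{GPS97,GPS09}. Ph\`ung H\^o Hai \cite{Hai05} showed that skew-invertible symmetries of equal birank have monoidally equivalent quantum groups, and Theorem \ref{TheoLimit}(1) is a Hilbert space counterpart of this. For compact quantum groups such counterparts go back to \cite{BDV06}. The multiplicities in Theorem \ref{TheoC} are fusion rules for a Levi subgroup, and module categories with such fusion rules are studied in \cite{Hos25}.

The paper is organized as follows. Section \ref{SecCat} contains preliminaries. In Section \ref{SecDiag} we attach a diagram to a factor representation, and in Section \ref{SecLimit} we prove the spectral theorem. Section \ref{SecTri} deals with triangular quantum matrices. Theorems \ref{TheoB} and \ref{TheoC} are proved in Section \ref{SecLaw}.

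Finally, some notation. Boxes $(i,j)\in\Z^2$ are ordered componentwise, with $i$ the row. Partitions are identified with Young diagrams, and $\kappa'$ is the conjugate of $\kappa$. We put
\[
\Omega_{k,l}=\{(i,j)\in\Z_{\geq1}^2\mid i\leq k\textrm{ or }j\leq l\}.
\]
We write $\C^N=V_0\oplus V_1$ for the decomposition by the parity $p$. The restrictions of $S$ to $V_0\otimes V_0$ and $V_1\otimes V_1$ are $S^0=S_{m|0}$ and $S^1=S_{0|n}$.

\section{The categories $\bH(R)$ and $\bGL(R,R')$}\label{SecCat}

\subsection{Hecke symmetries}

Let $\cH_k$ be the Hecke algebra, with self-adjoint generators $g_1,\ldots,g_{k-1}$ satisfying the braid relations and $g_i^2=\omega g_i+1$. It is a finite-dimensional C$^*$-algebra. Its irreducible representations $W_\kappa$ are labelled by the partitions of $k$, with $g_i=q^{-1}$ on $W_{(k)}$. The \emph{characteristic} map $W_\kappa\mapsto s_\kappa$ turns induction into multiplication. We let $g_i$ act on $V^{\otimes k}$ as $R$ on the factors $i$ and $i+1$, \emph{counted from the right}.

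\begin{Theorem}[{\cite[Sections 4 and 5]{Hai99}}]\label{TheoBirank}
For every Hecke symmetry there is a unique pair $(m|n)$, its birank, such that $W_\kappa$ occurs in $V^{\otimes|\kappa|}$ if and only if $\kappa\subseteq\Omega_{m,n}$.
\end{Theorem}

For $S$, the span of the words containing $\mu_j$ letters $e_j$ is induced from a character of a Young subalgebra. Its characteristic is
\begin{equation}\label{EqWords}
\prod_{j\leq m}s_{(\mu_j)}\prod_{j>m}s_{(1^{\mu_j})},
\end{equation}
so $S$ has birank $(m|n)$ by Pieri's rule, as in \cite{BR87}. Let $d_j$ be the diagonal matrix with entry $r_j$ at place $j$ and $(-1)^{p(i)p(j)}$ at each place $i\neq j$. Then
\begin{equation}\label{EqTri}
\Sigma S=\sum_j e_{jj}\otimes d_j+\omega\sum_{i<j}e_{ij}\otimes e_{ji},\qquad
S\Sigma=\sum_j d_j\otimes e_{jj}+\omega\sum_{i<j}e_{ji}\otimes e_{ij}.
\end{equation}
These operators are upper triangular in the first and second leg respectively. In particular $S$ is skew-invertible.

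\begin{Lem}\label{LemSkew}
Let $R$ be skew-invertible, and let $c_{k,l}\colon V^{\otimes k}\otimes V^{\otimes l}\to V^{\otimes l}\otimes V^{\otimes k}$ be the braiding. Let $f\in\End(V^{\otimes k})\otimes B(H)$ and $g\in\End(V^{\otimes l})\otimes B(H)$. Every product of an entry of $f$ with an entry of $g$, in this order, is a linear combination of entries of $(1\otimes f)c_{k,l}(1\otimes g)$. The coefficients do not depend on $f$ and $g$.
\end{Lem}
\begin{proof}
Let $C$ be $c_{k,l}$ followed by the flip of the two blocks, and let $t$ denote transposition in the first $k$ legs. Then $C^t$ is a product of partial transposes of $\Sigma R$, so it is invertible. For scalar matrices $a,b$ we have $((a\otimes1)C(1\otimes b))^t=C^t(a^t\otimes b)$. Hence the linear map $a\otimes b\mapsto(1\otimes a)c_{k,l}(1\otimes b)$ is injective.
\end{proof}

\subsection{Quantum matrices and affine Hecke algebras}

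Quantum matrices compose by $\lambda*\lambda'=(G\otimes G',XX')$. The operation $*$ is associative and respects weak containment in both variables. Since $X_1\cdots X_k$ is an invertible intertwiner for $\cH_k$, quantum matrices only exist between symmetries of equal birank. For unitary $X$, the second relation in \eqref{EqQM} follows from the first.

Let $\cA_k$ be the $*$-algebra generated by $\cH_k$ and a self-adjoint $y_1$, with $g_1y_1g_1y_1=y_1g_1y_1g_1$ and $g_iy_1=y_1g_i$ for $i\geq2$. This is the affine Hecke algebra, except that $y_1$ is not inverted. As usual, the elements $y_{i+1}=g_iy_ig_i$ commute, their symmetric polynomials are central, and $\cA_k=\cH_k\,\C[y_1,\ldots,y_k]$. So $\cA_k$ is a finite module over the symmetric polynomials, and its irreducible representations are finite-dimensional.

For $\pi=(H,Z)\in\bH(R)$, let $\pi^{(k)}$ be the representation of $\cA_k$ on $V^{\otimes k}\otimes H$ with $y_1=1\otimes Z$. Let $\Sp(\pi)$ be the set of classes of irreducible representations weakly contained in some $\pi^{(k)}$. Then
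\begin{equation}\label{EqSp}
\Sp(\rho)\subseteq\Sp(\pi)\quad\textrm{if }\rho\wc\pi,\qquad\Sp(\pi*u)=\Sp(\pi)\quad\textrm{if }u=(G,U)\textrm{ is unitary}.
\end{equation}
The second statement holds because $U_1\cdots U_k$ identifies $(\pi*u)^{(k)}$ with a multiple of $\pi^{(k)}$.

We put $\one=(\C,1)\in\bH(R)$ and $\bv=(V,\Sigma R)$. The braid relation and $R^*=R$ give $\bv\in\bGL(R,R)$, and
\[
\pi*\bv^{*k}\cong(V^{\otimes k}\otimes H,y_{k+1}).
\]
The algebra $\cH_k$ acts on $\bv^{*k}$ by intertwiners. We write $\bv_\kappa$ for the quantum matrix on the multiplicity space of $W_\kappa$.

For $(G,X)\in\bGL(S,S)$, the diagonal entries of the second relation in \eqref{EqQM} read
\begin{equation}\label{EqDiag}
r_jX_{kj}X_{kj}^*+\omega\sum_{l<j}X_{kl}X_{kl}^*=r_kX_{kj}^*X_{kj}+\omega\sum_{l>k}X_{lj}^*X_{lj}.
\end{equation}

\begin{Lem}\label{LemNuc}
If $(G,X)\in\bGL(S,S)$, then $X_{kj}=0$ for $j\leq m<k$. If $u\in\bU(S,S)$, then $C^*(u)$ is nuclear.
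\end{Lem}
\begin{proof}
For $j\leq m<k$ the numbers $r_j$ and $r_k$ have opposite signs. So \eqref{EqDiag} gives the first claim, by induction from the lower left corner.

Let $X$ be unitary. Subtracting $\omega$ from both sides of \eqref{EqDiag} replaces $r_j,r_k,\omega$ by $r_j^{-1},r_k^{-1},-\omega$ and reverses the inequalities in both sums. Induction from the upper right corner now gives $X=X^0\oplus X^1$. By \eqref{EqQM}, the entries of $X^0$ commute with those of $X^1$ and their adjoints. Also $\omega-S^1$ is $S_{n|0}$ in the reversed basis. Thus $C^*(u)$ is a quotient of $C(U_q(m))\otimes C(U_q(n))$, which is of type I \cite{Koe91}.
\end{proof}

\subsection{Irreducible representations of $\cA_k$}

A \emph{piece} is a non-empty edge-connected set $\Omega\setminus\delta$, where $\Omega$ is a possibly infinite Young diagram and $\delta\subseteq\Omega$ a finite one, together with \emph{values} $y(i,j)=cq^{2(i-j)}$ for some $c\in\R$. If $c=0$ we require $\delta=\emptyset$. Pieces are taken up to translation.

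\begin{Def}
A \emph{placed diagram} is a finite disjoint union of pieces, at most one of which has $c=0$, that satisfies the \emph{separation condition}: non-zero values from different pieces never have their ratio in $[q^2,q^{-2}]$.
\end{Def}

Boxes in different pieces are declared incomparable. An \emph{ideal} is a downward closed subset. Split into its connected components, it is again a placed diagram. We write $I(\Theta)$ for the set of finite ideals of $\Theta$. The boxes with a given non-zero value form a chain, so one placed diagram is an ideal of another in at most one way.

Let $\theta$ be a finite placed diagram, $\eta$ an ideal of it, and $k=|\theta\setminus\eta|$. A \emph{tableau} is an enumeration $t=(t_1,\ldots,t_k)$ of $\theta\setminus\eta$ compatible with the order. Let $M_{\theta/\eta}$ have the tableaux as orthonormal basis, and put
\begin{equation}\label{EqSemi}
y_it=y(t_i)\,t,\qquad g_it=\gamma\,t+\sqrt{(q^{-1}-\gamma)(q+\gamma)}\;t',\qquad\gamma=\frac{\omega\,y(t_{i+1})}{y(t_{i+1})-y(t_i)}.
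\end{equation}
Here $t'$ is $t$ with $t_i$ and $t_{i+1}$ interchanged. For two boxes of the same piece, $c$ is cancelled from $\gamma$, also when $c=0$. The square root vanishes exactly when $t'$ is not a tableau. We put $M_\theta=M_{\theta/\emptyset}$. Let $s_{\theta/\eta}$ be the product of the skew Schur functions of the components of $\theta\setminus\eta$.

\begin{Prop}\label{PropIrr}
\begin{enumerate}
\item The $M_\theta$ with $|\theta|=k$ form a complete list of inequivalent irreducible representations of $\cA_k$.
\item The space $M_{\theta/\eta}$ is a representation of $\cA_k$, with characteristic $s_{\theta/\eta}$ over $\cH_k$. If $M_\xi$ occurs in it, then $\xi$ has the same boxes of non-zero value as $\theta\setminus\eta$, and its zero piece is contained in that of $\theta$.
\end{enumerate}
\end{Prop}
\begin{proof}
We use \cite[Theorem 4.1]{Ram03}, which says the following. Allow all complex $c\neq0$, and require only that ratios from different pieces avoid $1$ and $q^{\pm2}$. Then \eqref{EqSemi}, in a rescaled basis, lists exactly once each irreducible module on which the $y_i$ are invertible and simultaneously diagonalizable.

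Two boxes from different pieces are consecutive in some tableau. In a $*$-representation, therefore, the values are real and the corresponding $\gamma$ lies in $[-q,q^{-1}]$. This is the separation condition. It is also sufficient, since the matrices \eqref{EqSemi} are then real symmetric. This proves (1) for invertible $y_1$. In the presence of a zero piece, the relations follow by letting $c\to0$.

Now let $M$ be a finite-dimensional representation in which every joint eigenvalue of the $y_i$ has exactly $j$ zeros. For irreducible $M$ such a $j$ exists. The joint kernel $M'$ of $y_1,\ldots,y_j$ is a representation of $\cH_j\otimes\cA_{k-j}$ with $y_{j+1}$ invertible. The element $g_i(y_i-y_{i+1})+\omega y_{i+1}$ interchanges $y_i$ and $y_{i+1}$, and it is invertible where exactly one of them vanishes \cite[Proposition 3.2]{Ram03}. So $M'$ generates $M$ and $\dim M=\binom kj\dim M'$. Hence $M$ is induced from $M'$, and $M\mapsto M'$ is fully faithful.

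For $M=M_{\theta/\eta}$, the space $M'$ is the tensor product of the modules of the zero part and the non-zero part. In the same way, $M_{\theta/\eta}$ is induced from the modules of its components. For a single component, the characteristic is given by the branching rule of $\cH_k$. This gives (2) and the rest of (1).
\end{proof}

From now on we view $\Sp(\pi)$ as a set of placed diagrams. By \eqref{EqSemi}, the restriction of $M_\theta$ to $\cA_j\otimes\cA_{k-j}$ is
\begin{equation}\label{EqRes}
M_\theta=\bigoplus_{\eta\in I(\theta),\,|\eta|=j}M_\eta\otimes M_{\theta/\eta}.
\end{equation}
So $\Sp(\pi)$ is closed under taking ideals. Each summand generates $M_\theta$ over $\cH_k$, so $s_\eta s_{\theta/\eta}-s_\theta$ is Schur positive.

\section{Spectral diagrams}\label{SecDiag}

\subsection{Diagrams and signatures}

\begin{Def}\label{DefSpec}
A \emph{spectral diagram} is a placed diagram all of whose pieces have the form $\Omega_{k,l}\setminus\delta$. It has birank $(m|n)$ if it has $m$ infinite rows and $n$ infinite columns. We say that $\pi\in\bH(R)$ \emph{has diagram} $\Theta$ if $\Theta$ is a spectral diagram with the birank of $R$, and $\Sp(\pi)=I(\Theta)$.
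\end{Def}

\begin{Lem}\label{LemIdeal}
Let $\Psi,\Theta_1,\ldots,\Theta_r$ be spectral diagrams with $I(\Psi)\subseteq\bigcup_iI(\Theta_i)$. Then $\Psi$ is an ideal of some $\Theta_i$. If the two have equally many infinite rows, then these rows coincide, and likewise for columns. If they have the same birank, they are equal.
\end{Lem}
\begin{proof}
The set $I(\Psi)$ is directed, so it lies in a single $I(\Theta_i)$. The embeddings of its members are unique, hence compatible. An infinite row of an ideal is a full infinite row of $\Theta_i$, and likewise for columns. Finally, every box of $\Theta_i$ lies in an infinite row or column.
\end{proof}

The values in an infinite row lie in one orbit of the multiplicative group $q^{2\Z}$. Let $\row(\Theta)$ be the resulting multiset of $m$ elements of $\R/q^{2\Z}$. Define $\col(\Theta)$ in the same way from the infinite columns.

By the separation condition, two infinite rows with values of the same sign lie in the same piece. So $\row(\Theta)$ consists of $m_+$ copies of some $[q^{2\alpha}]$, $m_-$ copies of some $[-q^{2\beta}]$, and $m_0$ zeros. We attach to it the extended signature $([\beta-\alpha],m_+,m_-,m_0)$, with first entry $0$ if $m_+m_-=0$. Doing the same for $\col(\Theta)$ gives
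\[
\varsigma(\Theta)\in\Sign_m\times\Sign_n.
\]
Thus $\varsigma(\Theta)$ records $\row(\Theta)$ and $\col(\Theta)$ up to two \emph{independent} positive factors. If $\pi$ has diagram $\Theta$, we put $\varsigma(\pi)=\varsigma(\Theta)$.

Every pair of extended signatures comes from a spectral diagram. Indeed, take pieces $\Omega_{m_\pm,0}$ with corner values of large modulus, pieces $\Omega_{0,n_\pm}$ with corner values of small modulus, and a zero piece $\Omega_{m_0,n_0}$, omitting the empty ones.

\begin{Lem}\label{LemHook}
Let $\Theta$ be a placed diagram with finitely many infinite rows and columns. Let $K$ be the set of $\kappa$ such that $s_\kappa$ occurs in some $s_\theta$ with $\theta\in I(\Theta)$. Then $K=\{\kappa\subseteq\Omega_{m,n}\}$ if and only if $\Theta$ is a spectral diagram of birank $(m|n)$.
\end{Lem}
\begin{proof}
By \eqref{EqRes}, the set $K$ is closed under taking subpartitions and contains the constituents of every $s_{\theta/\eta}$. Let $\Theta$ have $k$ infinite rows, $l$ infinite columns and $e$ further boxes. The number $e$ is finite, and $\Theta$ is a spectral diagram exactly when $e=0$.

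Build up $\theta$ from its parts in the infinite rows, then its remaining parts in the infinite columns, then single boxes. The remark after \eqref{EqRes} and Pieri's rule show that every $\kappa\in K$ lies in $\Omega_{k,l+e}\cap\Omega_{k+e,l}$. This set differs from $\Omega_{k,l}$ by $e^2$ boxes.

Conversely, let $L>k$. Far out in each infinite row and column choose a segment of length $L$, such that boxes of different segments are incomparable. Their union is convex, so it has the form $\theta\setminus\eta$, and $s_{\theta/\eta}=s_{(L)}^ks_{(1^L)}^l$. This product contains the row-wise sum $\kappa^L=(L^k)+(l^L)$, and the $\kappa^L$ exhaust $\Omega_{k,l}$. Hence $K=\{\kappa\subseteq\Omega_{k,l}\}$ if $e=0$.

If $e>0$, we can add one of the further boxes, incomparable with all the segments. Then $\kappa^L\cup\{(k+1,l+1)\}$ lies in $K$. So the union of $K$ exceeds $\Omega_{k,l}$ by a finite non-empty set, and it is not of the form $\Omega_{m,n}$.
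\end{proof}

\subsection{The diagram of a factor representation}

In the rest of this section, $R$ is skew-invertible of birank $(m|n)$.

\begin{Theorem}\label{TheoFactor}
Every factor representation $\pi\in\bH(R)$ has a diagram.
\end{Theorem}
\begin{proof}
Let $B_k$ be the norm closure of $\pi^{(k)}(\cA_k)$, embedded in $B_{k+1}$ by $f\mapsto1\otimes f$. We first show:
\begin{equation}\label{EqPrime}
\textrm{given non-zero }f_1,\ldots,f_r\in\textstyle\bigcup_kB_k,\textrm{ some }M_\theta\textrm{ with }\theta\in\Sp(\pi)\textrm{ is non-zero on all }f_i.
\end{equation}
Let $f,g$ be non-zero, with non-zero entries $a,b\in C^*(\pi)$. As $\pi$ is a factor representation, $azb\neq0$ for some monomial $z$ in the entries of $Z$. Apply Lemma \ref{LemSkew} once for each letter of $z$ and once more for $f$. This gives $l$ and $x\in B_l$ such that $azb$ is a linear combination of entries of $fxg$. Hence $fxg\neq0$. By induction some product $f_1x_1f_2\cdots x_{r-1}f_r$ is non-zero, and we take an irreducible representation that does not kill it.

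Suppose $\theta\in\Sp(\pi)$ has $j$ pairwise incomparable boxes. They form a convex set with characteristic $s_{(1)}^j$, so all partitions of $j$ lie in $\Omega_{m,n}$. Therefore $j<J:=(m+1)(n+1)$. It follows that $\theta$ has at most $J^k$ ideals of size $k$.

If the centre of $B_k$ has dimension at least $r$, it contains $r$ non-zero elements with pairwise zero products. An irreducible representation of $B_k$ is non-zero on at most one of them. So \eqref{EqPrime} and \eqref{EqRes} give $r\leq J^k$. Since $\cA_k$ is finite over its centre, $B_k$ is finite-dimensional. Applying \eqref{EqPrime} to minimal central projections, we see that $\Sp(\pi)$ is countable and directed under inclusion of ideals.

Let $\Theta$ be the union of a cofinal chain. Each member has fewer than $J$ minimal boxes. So from some point on no new minimal boxes appear, and then the number of pieces stabilizes. Each component of $\Theta$ is thus a convex set lying above finitely many minimal boxes, and hence is a piece. So $\Theta$ is a placed diagram with $\Sp(\pi)=I(\Theta)$. The bound $J$ shows that it has finitely many infinite rows and columns. Theorem \ref{TheoBirank} and Lemma \ref{LemHook} finish the proof.
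\end{proof}

For $\theta\in I(\Theta)$, let $\Theta\ominus\theta$ be obtained from $\Theta$ by deleting the boxes of $\theta$ with non-zero value. It is a spectral diagram with the same birank and the same $\row$ and $\col$ as $\Theta$. For $c>0$, let $c\Theta$ be $\Theta$ with all values multiplied by $c$.

\begin{Cor}\label{CorBranch}
Let $\Theta$ be a spectral diagram of birank $(m|n)$, and let $\pi\in\bH(R)$.
\begin{enumerate}
\item If $\Sp(\pi)\subseteq I(\Theta)$, then $\pi$ has diagram $\Theta$.
\item In that case there are representations $\pi_\theta$ with diagram $\Theta\ominus\theta$, for $\theta\in I(\Theta)$, such that
\[
\pi*\bv_\kappa\cong\bigoplus_\theta\langle s_\theta,s_\kappa\rangle\,\pi_\theta.
\]
\end{enumerate}
\end{Cor}
\begin{proof}
An irreducible $\rho\wc\pi$ has a diagram, which is $\Theta$ by Lemma \ref{LemIdeal}. So $I(\Theta)\subseteq\Sp(\pi)$, proving (1).

For (2), write $V^{\otimes k}\otimes H=\bigoplus_\theta M_\theta\otimes H_\theta$. As $y_{k+1}$ commutes with $\cA_k$, it defines representations $\pi_\theta$ on the $H_\theta$, and the decomposition follows. By \eqref{EqRes}, $\pi_\theta^{(l)}$ is a sum of modules $M_{\xi/\theta}$ with $\xi\in I(\Theta)$. Proposition \ref{PropIrr}(2) gives $\Sp(\pi_\theta)\subseteq I(\Theta\ominus\theta)$, and (1) applies.
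\end{proof}

For example, $\one$ has diagram $\Omega_{m,n}$ with corner value $1$, and $\one*\bv_\kappa$ has diagram $\Omega_{m,n}\ominus\kappa$.

Let us check that for $S_{N|0}$ our signature is that of \cite{DCM24}. Both are preserved by $\pi\mapsto\pi*\bv$, so we may assume that the first boxes of the non-zero rows are pairwise incomparable. Their values are then $m_++m_-$ distinct eigenvalues of $Z$, hence roots of the characteristic polynomial. The $k$-th coefficient of that polynomial is a multiple of the quantum trace of $y_1\cdots y_k$ over the $k$-th exterior power \cite{GPS97}. It vanishes for $k>m_++m_-$, because $s_{(1^k)}$ occurs in $s_\theta$ only if $\theta$ has at most one box in each row. So the remaining roots are zero.

\section{Reduction to the standard symmetry}\label{SecLimit}

\subsection{A limit construction}

Far inside the hook $\Omega_{m,n}$, the matrices \eqref{EqSemi} converge to $S$. This is an instance of the known asymptotics of dynamical $R$-matrices \cite{EV99}. We turn it into operators by taking a Toeplitz-type quotient, as was done in rank two in \cite{HN21}.

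The \emph{depth} of $\kappa\subseteq\Omega_{m,n}$ is the least of the numbers $\kappa_i-\kappa_{i+1}$ for $i\leq m$ and $\kappa'_j-\kappa'_{j+1}$ for $j\leq n$. If the depth exceeds $N$, exactly $N$ boxes of $\Omega_{m,n}$ can be added to $\kappa$. In this order, they lie at the ends of the rows $1,\ldots,m$ and of the columns $n,\ldots,1$. We write $\kappa+\epsilon_i$ for the result of adding the $i$-th one.

Let $(M_k)_{k\geq0}$ be representations of the $\cH_k$ which together contain exactly the $W_\kappa$ with $\kappa\subseteq\Omega_{m,n}$. Realize $W_\kappa$ by \eqref{EqSemi} with $g_{k-i}$ in place of $g_i$, so that $g_1$ acts on the last two boxes. Put
\[
F_\kappa=\Hom_{\cH_{|\kappa|}}(W_\kappa,M_{|\kappa|}),\qquad F=\bigoplus_\kappa F_\kappa.
\]
Let $F^l_\kappa$ be the multiplicity space of $W_\kappa$ in $M_{|\kappa|+l}$ for the subalgebra generated by the $g_i$ with $i>l$. If $\kappa$ has depth at least $N+l$, the branching rule gives a unitary
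\begin{equation}\label{EqPaths}
\bigoplus_{i_1,\ldots,i_l}e_{i_1}\otimes\cdots\otimes e_{i_l}\otimes F_{\kappa+\epsilon_{i_1}+\cdots+\epsilon_{i_l}}\;\cong\;F^l_\kappa,
\end{equation}
where the box $i_1$ is added first. We modify it by signs. Each step that lengthens one of the first $n$ columns is multiplied by $(-1)^b$, where $b$ is the current number of boxes in the columns to its left.

The left sides of \eqref{EqPaths} are orthogonal subspaces of $(\C^N)^{\otimes l}\otimes F$. Their sum contains $(\C^N)^{\otimes l}\otimes F_\nu$ for all $\nu$ of large depth. Each $g_i$ with $i<l$ acts on them by a scalar matrix on two adjacent letters. If both letters equal $j$, it acts by $r_j$. If they are $j\neq j'$, in this order, then as the depth grows $\gamma$ tends to $0$ for $j<j'$ and to $\omega$ for $j>j'$. The off-diagonal entry tends to $(-1)^{p(j)p(j')}$. Thus \emph{these matrices converge to $S$, uniformly as the depth of $\kappa$ tends to infinity}.

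Let $P_L$ be the projection onto the sum of the $F_\kappa$ of depth at least $L$. Consider the $*$-algebra of bounded operators on $F$ that change the depth by a bounded amount. On it,
\[
\|x\|_\infty=\lim_{L\to\infty}\|xP_L\|
\]
is a C$^*$-seminorm with $\|1\|_\infty=1$. We represent the resulting C$^*$-algebra faithfully, and call the image of $x$ its \emph{limit}. We use this in two situations.

(a) Let $M_k=V^{\otimes k}$ for a Hecke symmetry $R$ of birank $(m|n)$. Then $F^l_\kappa\cong V^{\otimes l}\otimes F_\kappa$. The sum of the unitaries \eqref{EqPaths} for $l=1$ is a partial isometry $\widetilde U\colon\C^N\otimes F\to V\otimes F$, and its limit $U$ is unitary. For $l=2$ the unitary \eqref{EqPaths} is a restriction of $\widetilde U_1\widetilde U_2$, so $RU_1U_2=U_1U_2S$. This defines $u_R\in\bU(R,S)$.

(b) Let the $M_k$ be representations of the $\cA_k$, with $y_1$ uniformly bounded. Then $\cA_l$ acts on $F_\kappa^l$. For $l=1$, the action of $y_1$, extended by zero, is a self-adjoint operator $\widetilde Z$ on $\C^N\otimes F$. For general $l$, the element $y_1$ acts on \eqref{EqPaths} as $1\otimes\widetilde Z$. So the limit of $\widetilde Z$, together with $S$, satisfies every relation between $y_1,g_1,\ldots,g_{l-1}$ that holds in all $M_k$ with $k\geq l$. In particular it defines an object of $\bH(S)$.

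\subsection{The spectral theorem}

\begin{Theorem}\label{TheoLimit}
Let $R$ be any Hecke symmetry and $\Theta$ a spectral diagram, both of birank $(m|n)$.
\begin{enumerate}
\item The category $\bU(R,S)$ is non-empty. If $mn=0$, so is $\bU(S,R)$.
\item There is $\pi_\Theta\in\bH(S)$ with diagram $\Theta$.
\item If $\pi\in\bH(R)$ and $I(\Theta)\subseteq\Sp(\pi)$, then $\pi_\Theta\wc\pi*u_R*u_S$. If $\pi$ has diagram $\Theta$, the two are weakly equivalent.
\end{enumerate}
\end{Theorem}
\begin{proof}
(1) We have constructed $u_R$. The adjoint of the unitary of $u_{\Sigma R\Sigma}$ defines an object of $\bU(\Sigma S\Sigma,R)$. If $mn=0$, then $\Sigma S\Sigma$ is $S$ in the reversed basis.

(2) Let $M_k$ be the sum of the $M_\theta$ with $\theta\in I(\Theta)$ and $|\theta|=k$. The eigenvalues of $y_1$ are values of minimal boxes of $\Theta$, so they are bounded. By Lemma \ref{LemHook}, construction (b) applies, and we call the result $\pi_\Theta$. By \eqref{EqRes}, an element of $\cA_l$ that kills $M_l$ kills all $M_k$ with $k\geq l$, and hence kills $\pi_\Theta^{(l)}$. So $\Sp(\pi_\Theta)\subseteq I(\Theta)$, and Corollary \ref{CorBranch}(1) applies.

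(3) Put $\pi'=\pi*u_R=(H,Z)$. Let $\hat\pi$ be the result of (b) for $M_k=\pi'^{(k)}$. Its space $F$ is that of (a), taken for $S$, tensored with $H$, and $\widetilde Z=\widetilde U^*Z\widetilde U$. Taking limits gives commuting representations of $C^*(u_S)$ and $C^*(\pi')$, with $\|a\otimes b\|_\infty=\|a\|_\infty\|b\|$. By Lemma \ref{LemNuc} they define a representation of the minimal tensor product. It is faithful, since a non-zero closed ideal in a minimal tensor product contains a non-zero elementary tensor. Hence $\hat\pi$ is weakly equivalent to $\pi'*u_S$.

In (b) we may identify $F_\kappa$ with $p_\kappa M_k$, for a minimal projection $p_\kappa\in\cH_k$. On $\bigoplus_{|\kappa|=k}F_\kappa$, the entries of $\widetilde Z$ and the projections $P_L$ are then given by elements of $\cA_k$ that do not depend on $M_k$. So termwise weak containment of two sequences $(M_k)$ passes to their limits. Together with \eqref{EqSp}, this proves (3).
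\end{proof}

Theorem \ref{TheoA} follows from Theorems \ref{TheoFactor} and \ref{TheoLimit} and \eqref{EqSp}, with $u=u_R*u_S$. To realize $\Theta$ by a factor representation, take any irreducible $\rho\wc\pi_\Theta$.

\section{Triangular quantum matrices}\label{SecTri}

\subsection{Weights}

We call $\tau=(G,T)\in\bGL(S,S)$ \emph{triangular} if $T$ is upper triangular with invertible self-adjoint diagonal entries. Examples are the $\bv_\kappa$, and the diagonal scalar matrices $\sigma$ with entries $\pm1$. Up to signs, triangular quantum matrices are unitary representations of $U_q(\mathfrak{gl}(m|n))$, for which see \cite{GS95}. We prove directly the few facts that we need.

By \eqref{EqTri}, the diagonal blocks in the first leg of $\Sigma S\,T_1T_2=T_2T_1\Sigma S$ show that
\begin{equation}\label{EqTorus}
d_j\otimes T_{jj}\textrm{ commutes with }T.
\end{equation}
So the $T_{jj}$ commute. Write $|T_{jj}|=|r_j|^{\mu_j}$, and call the joint spectral values of $(\mu_1,\ldots,\mu_N)$ the \emph{weights} of $\tau$. For $k<l$, the entry $T_{kl}$ lowers $\mu_k$ by one and raises $\mu_l$ by one. A vector is \emph{extremal} if all these entries kill it.

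\begin{Lem}\label{LemExt}
Let $\tau$ be irreducible and triangular. Then $G$ is finite-dimensional, and the extremal vectors form a line. Let $t_j$ be the eigenvalue of $T_{jj}$ on this line, and $\mu$ its weight.
\begin{enumerate}
\item $\tau$ is contained in every triangular quantum matrix that has a non-zero extremal vector with eigenvalues $t_j$.
\item $\mu_{i+1}-\mu_i\in\Z_{\geq0}$ for $i\neq m$.
\end{enumerate}
\end{Lem}
\begin{proof}
The operator $\sum_jj\mu_j$ is bounded, and each off-diagonal entry raises it by at least one. So long products of such entries vanish, and the space $G'$ of extremal vectors is non-zero. It is invariant under the $T_{jj}$.

By Lemma \ref{LemSkew} and $T_2ST_2^*=T_1^*ST_1$, each $T_{ij}T_{kl}^*$ is a universal linear combination of products $T_{ab}^*T_{cd}$. So the $*$-algebra of the entries is spanned by the $x^*x'$, with $x,x'$ monomials in the $T_{ij}$. Its compression to $G'$ is therefore commutative, and irreducibility gives $G'=\C\xi$. The vectors $x^*\xi$ span a finite-dimensional invariant space, which must be $G$. The state of $\xi$ depends only on the $t_j$, which proves (1).

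For (2), put $b=T_{i,i+1}$ and $r=r_i=r_{i+1}$. Then \eqref{EqDiag} gives $r[b,b^*]=\omega(T_{i+1,i+1}^2-T_{ii}^2)$. Let $l$ be maximal with $b^{*l}\xi\neq0$. The span of $\xi,\ldots,b^{*l}\xi$ is invariant under $b$ and $b^*$. Taking the trace over it gives $t_{i+1}^2=r^{2l}t_i^2$.
\end{proof}

Consequently $C^*(\tau)$ is of type I for every triangular $\tau$. If $\tau$ is irreducible, the eigenvalues of the $T_{jj}^2$ with $j\leq m$ lie in a single $a\in\R_{>0}/q^{2\Z}$, and those with $j>m$ in a single $b\in\R_{>0}/q^{2\Z}$. We call $(a,b)$ the \emph{class} of $\tau$. If $m=0$ or $n=0$, the corresponding entry is omitted.

Call a finite-dimensional triangular $\tau$ \emph{polynomial} if all its weights lie in $\Z_{\geq m}^N$.

\begin{Lem}\label{LemPol}
An irreducible polynomial $\tau$ with extremal weight $\mu$ is contained in some $\sigma*\bv_\kappa$, where
\begin{equation}\label{EqKappa}
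\kappa_i=n+\mu_{m+1-i}\quad(i\leq m),\qquad\kappa'_j=\mu_{N+1-j}\quad(j\leq n).
\end{equation}
Moreover, all coordinates of all weights of $\bv_\kappa$ tend to infinity with the depth of $\kappa$.
\end{Lem}
\begin{proof}
By Lemma \ref{LemExt}(2), the formulas \eqref{EqKappa} define a partition in $\Omega_{m,n}$. The weights of $\bv_\kappa$ are those for which $s_\kappa$ occurs in \eqref{EqWords}. By Pieri's rule, $\mu$ is the largest of them in the lexicographic order read from the last coordinate. A vector of weight $\mu$ is therefore extremal. We choose $\sigma$ to match the signs of the $t_j$, and apply Lemma \ref{LemExt}(1).

Pieri's rule also shows that every weight $\nu$ of $\bv_\kappa$ has $\nu_j\geq\kappa_m-n$ for $j\leq m$, and $\nu_j\geq\kappa'_n-m$ for $j>m$.
\end{proof}

By Lemma \ref{LemPol} and Corollary \ref{CorBranch}, if $\pi\in\bH(S)$ has diagram $\Theta$ and $\tau$ is polynomial, then
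\begin{equation}\label{EqPol}
\Sp(\pi*\tau)\textrm{ lies in a finite union of sets }I(\Theta\ominus\theta).
\end{equation}

\subsection{Cholesky and Iwasawa decompositions}

For $S_{N|0}$, the second part of the next result is known from \cite{DCF19}.

\begin{Prop}\label{PropIwa}
\begin{enumerate}
\item If $(G,Z)\in\bH(S)$ with $Z$ positive and invertible, then $Z=T^*T$ for a triangular $(G,T)$. The entries of $T$ lie in the von Neumann algebra generated by those of $Z$.
\item Let $R$ be any Hecke symmetry and $\lambda\in\bGL(R,S)$. Then $\lambda\wc u*\tau$ for some $u\in\bU(R,S)$ and some triangular $\tau$ with $\one*\tau=\one*\lambda$. If $\lambda$ is irreducible, then $\lambda\cong u_1*\tau_1$ with $u_1$ unitary and $\tau_1\wc\tau$ irreducible.
\end{enumerate}
\end{Prop}
\begin{proof}
(1) Let $Z=C^*C$ be the unique factorization with $C$ upper triangular and the $C_{jj}$ positive and invertible. By the reflection equation $Z_2SZ_2S^{-1}$ is self-adjoint, and hence so is
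\[
K=C_2\,SZ_2S^{-1}\,C_2^{-1}=C_2(S\Sigma)Z_1(S\Sigma)^{-1}C_2^{-1}.
\]
By \eqref{EqTri}, $K$ is upper triangular in the second leg, so it is diagonal in that leg. Its $j$-th diagonal block is $E_jZE_j^{-1}$, where $E_j=d_j\otimes C_{jj}$. This block is self-adjoint, so $E_j^2$, and hence $|E_j|$, commutes with $Z$. Therefore the block equals $\Gamma^{p(j)}Z\Gamma^{p(j)}$, where $\Gamma=\diag((-1)^{p(i)})$. By uniqueness of $C$, the unitaries $|E_j|^{it}$ also commute with $C$. In particular the $C_{jj}$ commute.

The product $|E_1|\cdots|E_m|$ equals $(q^{-1}1_{V_0}\oplus1_{V_1})\otimes C_{11}\cdots C_{mm}$. Apply to it the function $f(x)=(-1)^{\lfloor\log_qx\rfloor}$. We find that $\Gamma\otimes\chi$ commutes with $Z$, where $\chi=f(C_{11}\cdots C_{mm})$. Put $T=\diag(\chi^{p(j)})\,C$. Then $T^*T=Z$, the $T_{jj}$ are commuting invertible self-adjoint operators, and
\begin{equation}\label{EqKey}
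T_2\,SZ_2S^{-1}=Z_1T_2.
\end{equation}

Put $S'=T_1T_2S(T_1T_2)^{-1}$. By \eqref{EqKey}, the operator $(T_1T_2)^*T_1T_2=Z_2SZ_2S^{-1}$ commutes with $S$. So $S'$ is self-adjoint. Now
\[
\Sigma S'=T_2T_1(\Sigma S)T_2^{-1}T_1^{-1},\qquad\Sigma S'^{-1}=T_2T_1(S\Sigma)^{-1}T_2^{-1}T_1^{-1}
\]
are upper triangular in the first and second leg respectively. By the Hecke relation,
\[
\Delta=\Sigma(S'-S)=\Sigma(S'^{-1}-S^{-1})
\]
is then upper triangular in both legs. So is $\Delta^*=\Sigma\Delta\Sigma$, and hence $\Delta$ is diagonal. Its diagonal vanishes because the $T_{jj}$ commute. Thus $ST_1T_2=T_1T_2S$. Finally, by \eqref{EqKey},
\[
T_1^*ST_1=Z_1T_2ST_2^{-1}=T_2ST_2^*.
\]

(2) Let $\lambda=(G,X)$, and apply (1) to $Z=X^*X$. By \eqref{EqQM},
\[
X_2SZ_2=X_1^*RX_1X_2=Z_1X_2S.
\]
Comparing with \eqref{EqKey}, the unitary $U=XT^{-1}$ satisfies $U_2Z_1=Z_1U_2$. So its entries commute with those of $T$ and $T^*$. Then $X_1X_2=U_1U_2T_1T_2$, which gives $RU_1U_2=U_1U_2S$.

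Put $u=(G,U)$ and $\tau=(G,T)$. As $C^*(\tau)$ is of type I, we obtain a representation of $C^*(u)\otimes C^*(\tau)$ on $G$, and so $\lambda\wc u*\tau$. If $\lambda$ is irreducible, this representation is irreducible, and hence a tensor product.
\end{proof}

\subsection{Even and odd parts}

\begin{Lem}\label{LemPart}
Let $p\in\{0,1\}$ with $V_p\neq0$. Let $\pi=(H,Z)\in\bH(S)$, and let $\tau=(G,T)$ be finite-dimensional and triangular. There are non-zero closed subspaces $H^p\subseteq H$ and $G^p\subseteq G$ such that $V_p\otimes H^p$ reduces $Z$ and $V_p\otimes G^p$ reduces $T$. The restrictions $\pi^p\in\bH(S^p)$ and $\tau^p\in\bGL(S^p,S^p)$ satisfy
\[
\Sp(\pi^p)\subseteq\Sp(\pi),\qquad\Sp(\pi^p*\tau^p)\subseteq\Sp(\pi*\tau).
\]
\end{Lem}
\begin{proof}
We may assume $mn\neq0$. By \eqref{EqTorus}, $T$ commutes with $(q^{-1}1_{V_0}\oplus1_{V_1})\otimes|T_{11}\cdots T_{mm}|$. The eigenspaces of this operator for its largest and smallest eigenvalue have the form $V_0\otimes G^0$ and $V_1\otimes G^1$.

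Write $Z=\left(\begin{smallmatrix}A&B\\B^*&D\end{smallmatrix}\right)$. The operator $S$ equals $\Sigma$ on $V_0\otimes V_1$ and $\Sigma+\omega$ on $V_1\otimes V_0$. The blocks $V_0\otimes V_0\to V_0\otimes V_1$, $V_1\otimes V_1\to V_0\otimes V_1$ and $V_1\otimes V_1\to V_0\otimes V_0$ of the reflection equation therefore read
\begin{align}
B_2^*S^0A_2&=A_1B_2^*(S^0)^{-1},\label{EqB1}\\
B_2S^1D_2&=D_1B_2S^1-\omega A_2B_2,\label{EqB2}\\
S^0B_2B_1&=B_2B_1\,\Sigma S^1\Sigma.\label{EqB3}
\end{align}
By \eqref{EqB3}, the product $B_k\cdots B_1$ intertwines a representation of $\cH_k$ whose partitions have at most $n$ columns with one whose partitions have at most $m$ rows. So it vanishes for $k>mn$. That is, all products of $mn+1$ entries of $B$ are zero.

Hence the joint kernel $H^0$ of the entries of $B^*$ and the joint kernel $H^1$ of the entries of $B$ are non-zero. By \eqref{EqB1} and Lemma \ref{LemSkew}, an entry of $B^*$ times an entry of $A$ vanishes on $H^0$. (The lemma applies to rectangular matrices, one row at a time.) So the entries of $A$ preserve $H^0$. Likewise, by \eqref{EqB2}, the entries of $D$ preserve $H^1$. Thus $V_p\otimes H^p$ reduces $Z$.

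The inclusions follow because $V_p^{\otimes k}\otimes H^p$ and $V_p^{\otimes k}\otimes H^p\otimes G^p$ are invariant under $\cA_k$.
\end{proof}

\section{The law of inertia}\label{SecLaw}

\subsection{The action on rows and columns}

We show that a triangular quantum matrix rescales the rows and the columns of a diagram independently. In general it is not a multiple of a polynomial one, so \eqref{EqPol} does not apply directly. Its even and odd parts, however, are such multiples.

\begin{Lem}\label{LemTest}
Let $\rho\in\bH(S)$ have diagram $\Psi$, and let $\tau$ be irreducible triangular of class $(a,b)$. Suppose that $\Sp(\rho*\tau)$ lies in a finite union of sets $I(\Theta\ominus\theta)$, for a spectral diagram $\Theta$ of birank $(m|n)$. Then $\row(\Theta)=a\row(\Psi)$ and $\col(\Theta)=b\col(\Psi)$.
\end{Lem}
\begin{proof}
Suppose $m>0$, and take $\rho^0,\tau^0$ from Lemma \ref{LemPart}. Choose irreducible representations $\rho_1\wc\rho^0$ and $\rho_2\wc\rho_1*\tau^0$. Their diagrams $\Psi_1,\Psi_2$ have birank $(m|0)$. We have $I(\Psi_1)\subseteq I(\Psi)$ and $I(\Psi_2)\subseteq\Sp(\rho*\tau)$. So Lemma \ref{LemIdeal} gives
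\[
\row(\Psi_1)=\row(\Psi),\qquad\row(\Psi_2)=\row(\Theta).
\]
For small $c$ in the coset $a$, the quantum matrix $c^{-1/2}\tau^0$ is polynomial for $S^0$. Then \eqref{EqPol} and Lemma \ref{LemIdeal} give $\row(\Psi_2)=a\row(\Psi_1)$. The columns are treated in the same way, using $p=1$ and large $c\in b$.
\end{proof}

\begin{Prop}\label{PropShift}
\begin{enumerate}
\item Every pair $(a,b)$ is the class of an irreducible triangular quantum matrix.
\item Let $\pi\in\bH(S)$ have diagram $\Theta$, and let $\tau$ be irreducible triangular of class $(a,b)$. The diagram $\Psi$ of any irreducible $\rho\wc\pi*\tau$ satisfies $\row(\Psi)=a\row(\Theta)$ and $\col(\Psi)=b\col(\Theta)$.
\end{enumerate}
\end{Prop}
\begin{proof}
(1) Let $\Theta$ consist of a piece $\Omega_{m,0}$ with a large corner value in $a$ and a piece $\Omega_{0,n}$ with a small corner value in $b$. Take an irreducible representation with diagram $\Theta$. The spectrum of its matrix consists of the corner values. By Proposition \ref{PropIwa}(1) it therefore equals $\one*\tau$, with $\tau$ triangular and necessarily irreducible. Lemma \ref{LemTest}, applied to $\rho=\one$, shows that $\tau$ has class $(a,b)$.

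(2) By (1) there is an irreducible triangular $\tau'$ of class $(a^{-1},b^{-1})$. The weights of $\tau*\tau'$ are integral. Replace $\tau'$ by an irreducible summand of $\tau'*\bv_\kappa$, with $\kappa$ of large depth. This does not change the class, and by Lemma \ref{LemPol} it makes $\tau*\tau'$ polynomial. Since $\rho*\tau'\wc\pi*(\tau*\tau')$, statement \eqref{EqPol} lets us apply Lemma \ref{LemTest} to $\rho$ and $\tau'$. We get $\row(\Theta)=a^{-1}\row(\Psi)$ and $\col(\Theta)=b^{-1}\col(\Psi)$.
\end{proof}

\subsection{Proofs of the main theorems}

Let $R$ be any Hecke symmetry of birank $(m|n)$, and let $\pi\in\bH(R)$ be any representation. Put
\[
\mathfrak S(\pi)=\{\varsigma(\Theta)\mid\Theta\textrm{ a spectral diagram of birank }(m|n)\textrm{ with }I(\Theta)\subseteq\Sp(\pi)\}.
\]
This set is non-empty: apply Theorem \ref{TheoFactor} to an irreducible representation weakly contained in $\pi*u_R$. If $\pi$ has a diagram, then $\mathfrak S(\pi)=\{\varsigma(\pi)\}$ by Lemma \ref{LemIdeal}.

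\begin{Theorem}\label{TheoGeneral}
Let $R,R'$ be arbitrary Hecke symmetries of birank $(m|n)$. Two representations $\pi\in\bH(R)$ and $\pi'\in\bH(R')$ are congruent if and only if $\mathfrak S(\pi)\cap\mathfrak S(\pi')\neq\emptyset$. In that case they are congruent over $S$. If $mn=0$, they are congruent over every Hecke symmetry of birank $(m|n)$.
\end{Theorem}
\begin{proof}
Let $\lambda\in\bGL(R,R'')$, and let $\Psi$ be a spectral diagram of birank $(m|n)$ with $I(\Psi)\subseteq\Sp(\pi*\lambda)$. Choose an irreducible $\rho\wc\pi_\Psi$. By Theorem \ref{TheoLimit} and Proposition \ref{PropIwa},
\[
\rho\wc\pi*(\lambda*u_{R''}*u_S)\wc\pi*u*\tau
\]
with $u$ unitary and $\tau$ triangular. So $\rho$ is an irreducible representation of a C$^*$-subalgebra of $C^*(\pi*u)\otimes C^*(\tau)$. It is contained in the restriction of an irreducible representation of the whole algebra. As $C^*(\tau)$ is of type I, this means that
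\begin{equation}\label{EqRed}
\rho\subseteq\pi_1*\tau_1\qquad\textrm{for some irreducible }\pi_1\wc\pi*u\textrm{ and }\tau_1\wc\tau.
\end{equation}
By Proposition \ref{PropShift}(2) and \eqref{EqSp}, we have $\varsigma(\Psi)=\varsigma(\pi_1)\in\mathfrak S(\pi)$. Hence $\mathfrak S(\pi*\lambda)\subseteq\mathfrak S(\pi)$. If now $\rho_0$ is weakly contained in both $\pi*\lambda$ and $\pi'*\lambda'$, the non-empty set $\mathfrak S(\rho_0)$ lies in $\mathfrak S(\pi)\cap\mathfrak S(\pi')$.

Conversely, suppose that the intersection is non-empty. By Theorem \ref{TheoLimit}(3), we may assume that $\pi,\pi'$ lie in $\bH(S)$ and have diagrams $\Theta,\Theta'$ with $\varsigma(\Theta)=\varsigma(\Theta')$. Replace $\pi$ by an irreducible representation weakly contained in $\pi*\tau$, for $\tau$ of a suitable class. By Proposition \ref{PropShift} we may then assume that $\row(\Theta)=\row(\Theta')$ and $\col(\Theta)=\col(\Theta')$.

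Remove from each non-zero piece its intersection with a large rectangle. What remains of these pieces are pieces $\Omega_{m_\pm,0}$ and $\Omega_{0,n_\pm}$. Their corner values can be prescribed freely within their orbits, provided the moduli are large for the former and small for the latter. The zero piece is $\Omega_{m_0,n_0}$ in both diagrams. So $\Theta\ominus\theta=\Theta'\ominus\theta'=:\Psi$ for suitable ideals $\theta,\theta'$. By Corollary \ref{CorBranch} and Theorem \ref{TheoLimit}(3), $\pi_\Psi$ is weakly contained in both
\[
\pi*\bv^{*|\theta|}*u_S*u_S\qquad\textrm{and}\qquad\pi'*\bv^{*|\theta'|}*u_S*u_S.
\]
This is congruence over $S$. If $mn=0$, compose with an object of $\bU(S,R'')$ from Theorem \ref{TheoLimit}(1).
\end{proof}

\begin{proof}[Proof of Theorem \ref{TheoB}]
By Theorems \ref{TheoFactor} and \ref{TheoGeneral}, only surjectivity remains. Every pair of extended signatures has the form $\varsigma(\Theta)$. Under the hypothesis of (2) there is $u\in\bU(S,R)$, and any irreducible representation weakly contained in $\pi_\Theta*u$ has diagram $\Theta$.
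\end{proof}

\begin{proof}[Proof of Theorem \ref{TheoC}]
Let $\Theta$ be the diagram of $\pi$. Its finite ideals are the triples $\theta=(\tilde\mu/\mu,\tilde\nu/\nu,\zeta)$. So the weights in the statement are those of the diagrams in the finite set
\[
\mathcal D=\{c(\Theta\ominus\theta)\mid\theta\in I(\Theta),\ \langle s_\theta,s_\kappa\rangle\neq0\}.
\]

Let $\tau_1$ be irreducible and triangular, with $\one*\tau_1$ of weight $w_m(c,\kappa)$. A multiple of $\tau_1$ is polynomial. By Lemma \ref{LemPol}, $\tau_1$ lies in some $\sigma*\tilde c^{1/2}\bv_{\tilde\kappa}$, with $t_{m+1-i}^2=\tilde cq^{-2\tilde\kappa_i}$. Then $\one*\tau_1$ has weight $w_m(\tilde c,\tilde\kappa)$, and hence $t_{m+1-i}^2=cq^{-2\kappa_i}$. This applies in particular to all irreducible summands of $c^{1/2}\bv_\kappa$, for which the $t_j$ are positive. By Lemma \ref{LemExt}(1), $\sigma*c^{1/2}\bv_\kappa$ is therefore a multiple of $\tau_1$. Corollary \ref{CorBranch} now gives
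\begin{equation}\label{EqD}
\Sp(\pi_1*\tau_1)=\bigcup_{\Psi\in\mathcal D}I(\Psi)\qquad\textrm{whenever }\pi_1\in\bH(S)\textrm{ has diagram }\Theta.
\end{equation}

Composing $\lambda$ on the right with a unitary does not change the diagram of $\one*\lambda$. So \eqref{EqRed}, \eqref{EqD} and Lemma \ref{LemIdeal} show that every factor representation weakly contained in $\pi*\lambda$ has its diagram in $\mathcal D$.

Conversely, an irreducible quantum matrix weakly contained in $\lambda*u_{R'}$ has the form $u_1*\tau_1$ with $\tau_1$ as above. By \eqref{EqD}, we get $I(\Psi)\subseteq\Sp(\pi*\lambda)$ for all $\Psi\in\mathcal D$. Now $\pi*\lambda$ is weakly equivalent to the sum of the irreducible representations that it weakly contains. These have finitely many diagrams $\Psi_i$, so $\Sp(\pi*\lambda)=\bigcup_iI(\Psi_i)$. By Lemma \ref{LemIdeal}, each $\Psi\in\mathcal D$ is one of the $\Psi_i$.

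Finally let $R'=S$, and let $\lambda_{\mathrm{reg}}\in\bU(S,S)$ be the regular representation of $C(U_q(m))$. By Fell absorption, $u=u_S*u_S*\lambda_{\mathrm{reg}}$ is a multiple of $\lambda_{\mathrm{reg}}$. It weakly contains the counit, because $U_q(m)$ is coamenable \cite[Theorem 2.7.14]{NT13}. If $\pi'$ has its diagram in $\mathcal D$, then Theorem \ref{TheoLimit}(3) gives $\pi'\wc\pi'*u\wc\pi*\lambda*u$.
\end{proof}

To recover \cite[Theorem 3]{DCM24}, let $\pi,\pi'\in\bH(S_{m|0})$ be factor representations with the same extended signature. For a suitable small $c$, the weight of $\pi'$ has the form in Theorem \ref{TheoC}, with $\tilde\mu\supseteq\mu$ and $\tilde\nu\supseteq\nu$. Then $\pi'\wc\pi*c^{1/2}\bv_\kappa*u$ for any $s_\kappa$ that occurs in $s_{\tilde\mu/\mu}s_{\tilde\nu/\nu}$.

\subsection{Three examples}\label{SecEx}

The following examples account for the form of Theorem \ref{TheoB}.

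\emph{Skew-invertibility is needed to get a single signature.} The operator $R=q^{-1}\cdot1$ on $\C^2\otimes\C^2$ has birank $(1|0)$. For the one-dimensional representation $Z=\diag(1,-1)$, the set $\mathfrak S$ has two elements. So this representation is congruent to both $Z=1$ and $Z=-1$, which are not congruent to each other.

\emph{The action cannot always be undone.} Let $S=S_{1|1}$ and $\lambda=(G,X)\in\bGL(S,S)$. By Lemma \ref{LemNuc} and \eqref{EqDiag}, $X$ is upper triangular and $X_{11},X_{22}$ are normal, hence invertible. Also $X_{11}^*X_{11}\geq X_{22}^*X_{22}$. Since $d_1^2=q^{-2}d_2^2$, the matrix $Z$ of $\one*\bv*\lambda$ satisfies
\[
Z_{11}\geq q^{-2}\big((Z^{-1})_{22}\big)^{-1}.
\]
This inequality fails for $\one$. So $\one$ is not weakly contained in $\one*\bv*\lambda$ for any $\lambda$, although $\varsigma(\one*\bv)=\varsigma(\one)$.

\emph{Some symmetries miss signatures.} Let $R$ be given by \eqref{EqS} with $N=2$, but with $r_1=-q$, $r_2=q^{-1}$ and $p(1)=1$, $p(2)=0$. It is skew-invertible of birank $(1|1)$. For $Z=\left(\begin{smallmatrix}a&b\\b^*&d\end{smallmatrix}\right)$, the reflection equation gives
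\[
ad=da,\qquad ba=q^2ab,\qquad\omega a(d-a)=qb^*b+q^{-1}bb^*.
\]
In a factor representation, the sign of $a$ is therefore a scalar. If $a=0$, then $b=0$ and $d$ is a scalar. Otherwise $E=\diag(q^2a,a)$ is injective, semidefinite and commutes with $Z$. Since $q/\omega>q^2$, we have
\[
EZ=q^2\begin{pmatrix}a\\b^*\end{pmatrix}\begin{pmatrix}a&b\end{pmatrix}+\diag(0,ad-q^2b^*b)\geq0.
\]
In both cases $Z$ is semidefinite. So no factor representation for this $R$ has a positive row together with a negative column.

\end{document}
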